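\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\U}{\mathbf u}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipu}[2]{\langle #1,#2\rangle_{\U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ncol}{N_{\mathrm{col}}}
\title{Optimal Uniformity Testing under User-Level Local Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how many users are needed to test uniformity over $k$ elements when each user holds $m$ samples and all of them must be protected by $\eps$-local differential privacy, $\eps\le1$. For distance $\alpha\le 1/4$ and every $m\ge2$, the answer for private-coin protocols is
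\[
\frac1{\eps^2}\left(1\vee\min\left\{\frac{k^{3/2}}{m\alpha^2},\ \Big(\frac{k}{m\alpha^2}\Big)^{4/3},\ \frac{k^2}{m^2\alpha^4\,(m^2\wedge k)}\right\}\right),
\]
and a symmetric protocol attains it. Canonne, Gentle and Singhal obtained the first term up to a logarithm and suggested that it is tight. In general it is not: at constant distance, a second sample per user already lowers the complexity from $k^{3/2}$ to $k^{4/3}$. We also settle the public-coin case and show that interaction gives no further gain.
\end{abstract}

\section{Introduction}

Suppose that $n$ users each draw $m$ independent samples from an unknown distribution $\p$ on $[k]$. A server must decide whether $\p$ is uniform or $\alpha$-far from uniform in total variation. Under \emph{user-level} local differential privacy (LDP), a user's message must have nearly the same law for all possible batches of $m$ samples.

For $m=1$ the number of users needed is $\Theta(k^{3/2}/(\alpha^2\eps^2))$ with private coins and $\Theta(k/(\alpha^2\eps^2))$ with public coins~\cite{ACFST,ACT}. Canonne, Gentle and Singhal~\cite{CGS} showed that both bounds can be divided by $m$ when $m\le\sqrt k/\alpha^2$, the first up to a logarithmic factor. Their private-coin protocol is \emph{symmetric}, meaning that all users run the same randomizer. By analogy with distribution learning, they suggested that a factor of $m$ is the best possible gain.

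Testing differs from learning, however, in that a user can compare their own samples with one another.

\begin{framed}\itshape\noindent
What is the optimal number of users, as a function of $k$, $m$, $\alpha$ and $\eps$? Can it be reached without shared randomness or assigned roles?
\end{framed}

\subsection{Overview of Results and Techniques}

Throughout, $k\ge2$ and $\eps\in(0,1]$, and we write
\[
\rho=\frac{m\alpha^2}{k},\qquad \mu=m^2\wedge k,\qquad \Ncol=\frac1{\rho^2\mu}\asymp\frac{k^2}{m^4\alpha^4}+\frac{k}{m^2\alpha^4}.
\]
Our main result concerns non-interactive private-coin protocols.

\begin{theorem}[Private coins]\label{thm:priv}
For $m\ge2$ and $\alpha\in(0,1/4]$, the optimal number of users for private-coin user-level $\eps$-LDP uniformity testing is
\[
\Theta\Big(\frac1{\eps^2}\Big(1\vee\min\Big\{\frac{\sqrt k}{\rho},\ \frac1{\rho^{4/3}},\ \Ncol\Big\}\Big)\Big).
\]
The upper bound holds for all $\alpha\in(0,1]$. It is attained by an asymmetric protocol with one bit per user, and by a symmetric protocol with $O(\log k)$ bits per user.
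\end{theorem}

\begin{theorem}[Public coins and interaction]\label{thm:pub}
For $m\ge1$ and $\alpha\in(0,1/4]$, the optimal number of users for public-coin protocols is
\[
\Theta\Big(\frac1{\eps^2}\Big(1\vee\min\Big\{\frac1\rho,\ \Ncol\Big\}\Big)\Big).
\]
The upper bound holds for all $\alpha\in(0,1]$ and is attained without interaction, with one bit per user. The lower bound holds for fully interactive protocols.
\end{theorem}

Thus, for $m\ge2$, the private-coin rate $\sqrt k/(\rho\eps^2)$ of~\cite{CGS} is the right one only while $m\alpha^2\lesssim k^{-1/2}$. For constant $\alpha$ and $\eps$ the rates are as follows.
\begin{center}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{private coins}&\multicolumn{2}{c}{public coins}\\
 &\cite{CGS}&optimal&\cite{CGS}&optimal\\\hline
$2\le m\le k^{1/4}$&$\tilde O(k^{3/2}/m)$&$(k/m)^{4/3}$&$O(k/m)$&$k/m$\\
$k^{1/4}\le m\le k^{1/3}$&$\tilde O(k^{3/2}/m)$&$k^2/m^4$&$O(k/m)$&$k/m$\\
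$k^{1/3}\le m\le k^{1/2}$&$\tilde O(k^{3/2}/m)$&$k^2/m^4$&$O(k/m)$&$k^2/m^4$
\end{tabular}
\end{center}
Both theorems carry over to identity testing against a worst-case reference distribution, since each user can apply Goldreich's reduction~\cite{Gol} to each sample with private coins.

We also bound the communication cost of symmetry. Let $d_*=k\wedge\rho^{-2/3}$, so that the smaller of the first two terms in Theorem~\ref{thm:priv} is $\sqrt{d_*}/\rho$.

\begin{proposition}\label{prop:bits}
For $\alpha\le1/4$, a symmetric private-coin $\eps$-LDP tester with $B$-bit messages needs
$\Omega\big(\eps^{-2}\min\{d_*/(\rho\,2^{B/2}),\Ncol\}\big)$ users.
\end{proposition}

We will see that $d_*\ge\sqrt k$ whenever $\sqrt{d_*}/\rho\le\Ncol$. So when $\Ncol$ is much larger than $\sqrt{d_*}/\rho$, an optimal symmetric tester needs $B\ge\frac12\log_2k-O(1)$ bits.

\paragraph{Where does the exponent $4/3$ come from?}
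Let $m=2$ and $\delta=\p-\U$, with $\U$ uniform. The bit ``my two samples are equal'' has its mean shifted by only $\|\delta\|_2^2$, which privacy noise easily hides. Take instead $s\approx q$ hash functions $h_j\colon[k]\to[q]$ such that two distinct elements agree under at most two of them. Count the agreements between the two samples, and report $0$ if the samples are equal. This statistic is bounded by $2$, and its mean is shifted by
\[
\sum_{j=1}^s\|h_j\delta\|_2^2-s\|\delta\|_2^2 ,
\]
where $h_j\delta$ is the pushforward of $\delta$. If the sum is small, the collision signal has been amplified by a factor $s$. If it is large, then $\delta$ is visible among $sq$ fixed linear statistics, which are far cheaper to monitor than all $k$. The two costs balance at $sq\approx\rho^{-2/3}$. For larger $m$ we combine all pairs into one bounded statistic, and control the nonlinearity by convexity.

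\paragraph{Why can one not do better?}
Given a private-coin protocol, we take Paninski's random perturbation and project away the $d$ directions that the protocol observes best. The linear part of the likelihood ratio then needs $\sqrt d/(\rho\eps^2)$ users to be noticed. With several samples per user the projection itself leaves a trace, but we show that noticing this trace takes $1/(\rho^2d\eps^2)$ users. The balance is again at $d\approx\rho^{-2/3}$.

\subsection{Prior work}

Collision-based uniformity testing goes back to Goldreich and Ron~\cite{GR}, and the standard hard instances are due to Paninski~\cite{Pan}. For LDP with $m=1$, see~\cite{ACFST,ACT} and, for sequential interaction, \cite{AJM}. Choosing a perturbation in a subspace that the protocol observes poorly is an idea of Acharya, Canonne and Tyagi~\cite{ACT}, developed for Gaussian means in~\cite{SVZ}. Our interactive bound is related to the bound of~\cite{JMNR} for simple hypotheses.

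Under user-level LDP, estimation is studied in~\cite{ALS,KBY}. For testing, the closest work is~\cite{CGS}, from which we take the majority-vote test of Lemma~\ref{lem:lin}. Vuursteen~\cite{Vuu} obtained rates for approximate LDP, up to polylogarithmic factors, in the asymptotic regime $nk\log k=o(\sqrt m)$ by comparison with a Gaussian model. The terms $k/(m\alpha^2)$, $k^{3/2}/(m\alpha^2)$ and $k/(m^2\alpha^4)$ appear there. That regime requires $m\gg k^2$, whereas the terms $\rho^{-4/3}$ and $k^2/(m^4\alpha^4)$ govern the rate only for $m\le\sqrt k$.

Without privacy, testers in which each user reports one bit about their own collisions appear in~\cite{FMO}, with Fourier-analytic lower bounds in~\cite{MMO}. Our collision test uses a majorization argument from~\cite{DGPP}. Our hash functions come from Reed--Solomon codes, as in the designs of Kautz and Singleton~\cite{KS}.

\paragraph{Organization}
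Section~\ref{sec:prelim} sets up the model and tools. Sections~\ref{sec:pub} and~\ref{sec:priv} give the protocols, and Section~\ref{sec:lb} the lower bounds. Routine proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We view distributions as vectors and set $\delta=\p-\U$. We call $\p$ \emph{$\alpha$-far} if $\frac12\|\delta\|_1\ge\alpha$, in which case $\|\delta\|_2^2\ge4\alpha^2/k$. The Euclidean inner product is $\ip\cdot\cdot$. For functions on $[k]^m$, the notation $\ipu\cdot\cdot$, $\|\cdot\|_{L^1}$, $\|\cdot\|_{L^2}$ refers to the measure $\U^{\otimes m}$. Minimum and maximum are $\wedge$ and $\vee$. All constants implicit in $\lesssim$, $\gtrsim$, $\asymp$, $O$, $\Omega$, $\Theta$ are absolute.

\subsection{Differential Privacy}
A protocol is \emph{user-level $\eps$-LDP} if changing one user's batch changes the probability of every transcript (public coins included) by a factor at most $e^\eps$. We write transcripts as discrete; in general one uses densities. In a non-interactive \emph{private-coin} protocol, user $i$ sends one message drawn from a fixed randomizer $W_i(\cdot\mid x)$, $x\in[k]^m$. A \emph{public-coin} protocol may choose the randomizers using a shared seed. In a \emph{fully interactive} protocol, users may speak repeatedly, in an order depending on the transcript.

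A user holding $Z\in[-1,1]$ can send a random sign with mean $\tanh(\eps/2)Z$. This is \emph{randomized response}, and it is $\eps$-LDP. Every message in our protocols is produced this way, apart from a data-independent index.

\subsection{Distribution and Uniformity Testing}
A \emph{tester} accepts $\U$ and rejects each $\alpha$-far $\p$ with probability at least $2/3$. We say a test \emph{detects} a set of distributions if it accepts $\U$ and rejects each member with probability at least $0.99$. For a statistic $Z\in[-1,1]$ of one batch, randomized response and Chebyshev's inequality give:
\begin{equation}\label{eq:rr}
O\big(1/(\eps\Delta)^2\big)\text{ users suffice to detect }\{\p:\E_\p Z\ge\E_\U Z+\Delta\}.
\end{equation}

For upper bounds we may assume that $k$ is a power of two. Indeed, let $k'\in[k,2k)$ be one, and replace each sample, with probability $1-k/k'$, by a uniform element of $[k']\setminus[k]$. This maps $\U$ to the uniform distribution and at most halves distances, which changes our rates by constant factors.

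\subsection{Useful Tools}
The first tool is a form of the test in~\cite{CGS}. We prove it in Appendix~\ref{app}.

\begin{lemma}[Linear test]\label{lem:lin}
Let $f_1,\dots,f_D\colon[k]\to[-1,1]$ satisfy $\ip{f_j}{\U}=0$, and let $\gamma\in(0,1]$. There is a private-coin one-bit $\eps$-LDP test, using $D$ groups of $O(\sqrt D/(\eps\gamma)^2)$ users, that detects $\{\p: m\sum_j\ip{f_j}{\p}^2\ge\gamma^2\}$.
\end{lemma}

The second is Paninski's family. Let $\ell=\lfloor k/2\rfloor$, $a\in(0,1]$ and $\beta=2ma^2/k$. For $z\in\R^\ell$, put $\tilde z(2j-1)=z_j$ and $\tilde z(2j)=-z_j$, with $\tilde z(k)=0$ if $k$ is odd. Define
\[
\p_z=\frac{1+a\tilde z}{k},\qquad L_z(x)=\prod_{b=1}^m\big(1+a\tilde z(x_b)\big).
\]
If $a\|z\|_\infty\le1$, then $\p_z$ is a distribution at distance $a\|z\|_1/k$ from $\U$, and $L_z$ is the likelihood ratio of one batch. For all real vectors $z,z'$,
\begin{equation}\label{eq:kernel}
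\ipu{L_z}{L_{z'}}=\big(1+\beta\ip z{z'}/m\big)^m .
\end{equation}

\begin{lemma}\label{lem:pan}
Assume $k\beta^2\le1$. Let $J\subseteq[\ell]$, let $\xi$ be uniform on $\{\pm1\}^J$ and zero outside $J$, and put $\sigma=\sum_j\xi_j$ and $\xi_S=\prod_{j\in S}\xi_j$.
\begin{enumerate}
\item[(a)] For $S\subseteq J$ and integers $r\ge0$, we have $\E[\xi_S\sigma^r]\ge0$ and $\E[\xi_Se^{\beta\sigma}]\le\beta^{|S|}(1+k\beta^2)$.
\item[(b)] The function $\bar R=\E L_\xi-1$ satisfies $\|\bar R\|_{L^2}^2\le k\beta^2$ and $\|\bar R\|_{L^1}^2\le\mu\beta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every monomial in $\xi$ has mean $0$ or $1$. Also $\E[\xi_Se^{\beta\sigma}]=(\tanh\beta)^{|S|}(\cosh\beta)^{|J|}$, and $(\cosh\beta)^{|J|}\le e^{k\beta^2/2}\le1+k\beta^2$.

(b) By~\eqref{eq:kernel}, (a) and comparison of Taylor coefficients,
$\|\bar R\|_{L^2}^2=\E(1+\beta\sigma/m)^m-1\le\E e^{\beta\sigma}-1\le k\beta^2$.
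Moreover, $\bar R(x)=0$ unless two samples fall in the same pair $\{2j-1,2j\}$. This event has probability at most $1\wedge m^2/k$, so Cauchy--Schwarz gives the $L^1$ bound.
\end{proof}

\section{Public-Coin via Random Signs}\label{sec:pub}

We begin with a short proof of the public-coin bound of~\cite{CGS}, for all $m$.

\begin{lemma}\label{lem:pub}
There is a public-coin one-bit tester with $O(\eps^{-2}(1\vee1/\rho))$ users.
\end{lemma}
\begin{proof}
Draw independent uniform $\eta_1,\dots,\eta_{60}\in\{\pm1\}^k$ publicly, and let $f_j=(\eta_j-\ip{\eta_j}\U)/2$. Then $\ip{f_j}\p=\ip{\eta_j}\delta/2$. Since $\E\ip{\eta_j}\delta^4\le3\|\delta\|_2^4$, the Paley--Zygmund inequality gives $\ip{\eta_j}\delta^2\ge\|\delta\|_2^2/2$ with probability at least $1/12$. So if $\p$ is $\alpha$-far, then $m\sum_j\ip{f_j}\p^2\ge\rho/2$ with probability at least $0.99$. Apply Lemma~\ref{lem:lin} with $\gamma^2=1\wedge\rho/2$.
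\end{proof}

\section{Private-Coin via Codes and Collisions}\label{sec:priv}

In this section $k$ is a power of two and $m\ge2$.

\subsection{An algorithm for small $m$}\label{sec:small}
Suppose $\rho\le k^{-3/2}$, so that $m\alpha^2\le1$. As in~\cite{CGS}, let the $f_j$ be the $k-1$ nonconstant columns of the Hadamard matrix. For $\alpha$-far $\p$, Parseval's identity gives $\sum_j\ip{f_j}\p^2=k\|\delta\|_2^2\ge4\alpha^2$. Lemma~\ref{lem:lin} with $\gamma^2=m\alpha^2$ yields a tester with $O(\sqrt k/(\rho\eps^2))$ users.

\subsection{An algorithm for intermediate $m$}

\begin{theorem}\label{thm:rs}
Let $d=\rho^{-2/3}$ and suppose $m^2\le d\le k$. There is a private-coin one-bit tester with $O(\rho^{-4/3}/\eps^2)$ users.
\end{theorem}

Let $q$ be the least power of two with $q\ge m\sqrt d$, and let $s=\lfloor q/m^2\rfloor$ and $r=\lfloor m/2\rfloor$. We have $m^2\le m\sqrt d\le k$ and $(m\sqrt d)^3=m^2k/\alpha^2\ge k$. Hence $s\ge1$ and
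\begin{equation}\label{eq:params}
q\le k\le q^3,\qquad \frac q{2m^2}\le s\le\frac q{4r^2},\qquad \frac d2\le sq\le4d .
\end{equation}
Identify $[k]$ with an $\mathbb F_2$-subspace, containing the constants, of the polynomials of degree at most $2$ over $\mathbb F_q$. This is possible because $q\le k\le q^3$. Let $h_1,\dots,h_s\colon[k]\to\mathbb F_q$ be evaluation at $s$ distinct points. Each $h_j$ is additive and onto, so it is $(k/q)$-to-one. Two distinct elements agree under at most two of the $h_j$.

Let $H(x,y)=|\{j:h_j(x)=h_j(y)\}|$ and $K=(H-sI)/2$. Then $K$ is symmetric, with entries in $[0,1]$, and $K\U$ is the constant vector with value
\[
\kappa=\frac s2\Big(\frac1q-\frac1k\Big)\le\frac1{8r^2}.
\]
The matrix $H$ is positive semidefinite, and its operator norm equals its common row sum $sk/q$. The key quantity is
\[
\Gamma=\delta^\top H\delta=\sum_{j=1}^s\|h_j\delta\|_2^2 .
\]
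We run one test for large $\Gamma$ and another for small $\Gamma$.

\begin{lemma}\label{lem:largeG}
With $O(\rho^{-4/3}/\eps^2)$ users one can detect the $\alpha$-far $\p$ with $\Gamma>\frac s2\|\delta\|_2^2$.
\end{lemma}
\begin{proof}
Take the $D=s(q-1)\le4d$ functions $\chi\circ h_j$, where $\chi$ ranges over the nontrivial additive characters of $\mathbb F_q$. They are $\pm1$-valued and have mean zero under $\U$. By Parseval's identity and~\eqref{eq:params},
\[
m\sum_{j,\chi}\ip{\chi\circ h_j}\p^2=mq\Gamma\ge\frac{sq}2\cdot4\rho\ge d\rho=\rho^{1/3}.
\]
Since $d\ge1$ we have $\rho\le1$. Lemma~\ref{lem:lin} with $\gamma^2=\rho^{1/3}$ uses $O(d^{3/2}\rho^{-1/3}/\eps^2)=O(\rho^{-4/3}/\eps^2)$ users.
\end{proof}

In the second test, half of the batch defines a function that the other half then probes.

\begin{framed}\noindent\textbf{Amplified collision statistic.} On input $x_1,\dots,x_m$:
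\begin{enumerate}
\item Set $g(y)=1-\prod_{b=1}^r\big(1-K(x_b,y)\big)$ for $y\in[k]$.
\item Recentre it as $g^+=\frac12\big(g-\ip g\U\big)+\frac1{8r}$.
\item Send $Z=\prod_{b=r+1}^{2r}\big(1-g^+(x_b)\big)$ by randomized response.
\end{enumerate}
\end{framed}
We have $g\in[0,1]$ and $\ip g\U\le r\kappa\le1/(8r)$. Therefore $g^+\in[0,1]$ and $Z\in[0,1]$.

\begin{lemma}\label{lem:smallG}
If $\Gamma\le\frac s2\|\delta\|_2^2$, then $\E_\p Z-\E_\U Z\ge\frac7{128}r^2s\|\delta\|_2^2$.
\end{lemma}
\begin{proof}
Let $w=K\delta$. The hypothesis gives
\[
\ip\delta w=\tfrac12\big(\Gamma-s\|\delta\|_2^2\big)\le-\tfrac s4\|\delta\|_2^2 .
\]
Using $\Gamma\ge0$, $\|H\delta\|_2^2\le(sk/q)\Gamma$ and $k\ge q$, we also get
\[
\|w\|_2^2\le\tfrac14\big(\|H\delta\|_2^2+s^2\|\delta\|_2^2\big)\le\frac{3s^2k}{8q}\|\delta\|_2^2 .
\]

Put $\Phi(t)=1-(1-t)^r$. By independence, $\E g(y)=\Phi((K\p)(y))=\Phi(\kappa+w_y)$. On $[0,1]$ we have $-r^2\le\Phi''\le0$, so
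\[
\Phi(\kappa+w_y)=\Phi(\kappa)+\Phi'(\kappa)w_y-e_y,\qquad0\le e_y\le r^2w_y^2/2 .
\]
Also $\Phi'(\kappa)\ge r(1-r\kappa)\ge7r/8$. Now $\sum_y\delta_y=0$ and $-\delta_y\le1/k$, which gives
\[
\E\ip g\delta\le\Phi'(\kappa)\ip\delta w+\frac{r^2}{2k}\|w\|_2^2
\le\Big(-\frac{7r}{32}+\frac{3r^2s}{16q}\Big)s\|\delta\|_2^2\le-\frac{rs}8\|\delta\|_2^2 .
\]
The last step uses $r^2s/q\le1/4$ and $r\ge1$.

Finally, $\ip{g^+}\p=\frac1{8r}+\frac12\ip g\delta\in[0,1]$. Conditioned on the first $r$ samples, $Z$ therefore has mean $(1-\frac1{8r}-\frac12\ip g\delta)^r$. In particular $\E_\U Z=(1-\frac1{8r})^r$. The convex function $t\mapsto t^r$ on $[0,\infty)$ lies above its tangent at $1-\frac1{8r}$, whose slope is at least $7r/8$. Hence
\[
\E_\p Z-\E_\U Z\ge\frac{7r}8\cdot\frac{rs}{16}\|\delta\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
Since $r\ge m/3$, \eqref{eq:params} gives $r^2s\ge q/18\ge m\sqrt d/18$. For $\alpha$-far $\p$ we have $\|\delta\|_2^2\ge4\rho/m$, so the gap in Lemma~\ref{lem:smallG} is at least $\rho\sqrt d/100=\rho^{2/3}/100$. By~\eqref{eq:rr}, $O(\rho^{-4/3}/\eps^2)$ users detect the $\alpha$-far $\p$ with $\Gamma\le\frac s2\|\delta\|_2^2$. Run this test and that of Lemma~\ref{lem:largeG} on disjoint sets of users, and reject if either rejects.
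\end{proof}

\subsection{An algorithm for large $m$}

\begin{theorem}\label{thm:col}
For every $m\ge2$ there is a symmetric private-coin one-bit tester with $O(\eps^{-2}(1\vee\Ncol))$ users.
\end{theorem}

Let $v=m^2/k$, and let $V=\sum_{b<b'}(\mathbf 1\{x_b=x_{b'}\}-1/k)$ be the centred collision count. Users will send a clipped version of $V$. We need two facts, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:colfacts}
\begin{enumerate}
\item[(a)] $\E_\U V^4\le C_1^2\,v(1+v)$ for an absolute constant $C_1$.
\item[(b)] If $\p$ is $\alpha$-far, $a\le\alpha$ and $\xi\in\{\pm1\}^{k/2}$, then $\E_\p\phi(V)\ge\E_{\p_\xi}\phi(V)$ for every nondecreasing $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Let $T=16C_1\sqrt{1+v}$, and let $\phi$ be clipping to $[-T,T]$. Each user sends $Z=\phi(V)/T$ by randomized response.

Take $a^2=\alpha^2\wedge\frac{\sqrt k}{2m}$, so that $k\beta^2\le1$, and take $J=[\ell]$ in Lemma~\ref{lem:pan}. For $\alpha$-far $\p$, averaging Lemma~\ref{lem:colfacts}(b) over $\xi$ gives
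\[
\E_\p\phi(V)-\E_\U\phi(V)\ge\ipu{\phi(V)}{\bar R}\ge\ipu V{\bar R}-\|V-\phi(V)\|_{L^2}\|\bar R\|_{L^2}.
\]
The first term is $\binom m2a^2/k\ge a^2v/4$. For the second, $|V-\phi(V)|\le V^2/T$ gives $\|V-\phi(V)\|_{L^2}\le\sqrt v/16$, while $\|\bar R\|_{L^2}\le\sqrt k\beta=2a^2\sqrt v$. So the second term is at most $a^2v/8$, and
\[
\E_\p Z-\E_\U Z\ge\frac{a^2v}{8T}\gtrsim a^2(v\wedge\sqrt v).
\]
If $a=\alpha$, the right side equals $\rho\sqrt\mu$. If $a<\alpha$, then $\sqrt v>1/2$ and the right side is at least $a^2\sqrt v/2=1/4$. Conclude by~\eqref{eq:rr}.
\end{proof}

\subsection{A Symmetric Algorithm for all values of $m$}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:priv} and~\ref{thm:pub}]
Let $d=\rho^{-2/3}$. The three terms in Theorem~\ref{thm:priv} are $d^{3/2}\sqrt k$, $d^2$ and $d^3/\mu$.
\begin{itemize}
\item If $d\ge k$, the first is the smallest, and we use Section~\ref{sec:small}.
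\item If $m^2\le d<k$, the second is the smallest, and we use Theorem~\ref{thm:rs}.
\item If $d<\mu$, the third is the smallest, and we use Theorem~\ref{thm:col}.
\end{itemize}
The last protocol is symmetric. The other two split the users into at most $D+1$ groups, where $D\le4k$ is the number of functions in Lemma~\ref{lem:lin}. We may assume each group has size $n_j\ge C\sqrt D$ for a large constant $C$, as the protocols already use order $D^{3/2}$ users or more.

Double the number of users. Let each choose a group with probability proportional to $n_j$ and append its index, which costs $O(\log k)$ bits and no privacy. By the Chernoff bound, some group gets fewer than $n_j$ users with probability at most $(D+1)e^{-C\sqrt D/4}\le0.01$. Otherwise the server keeps the first $n_j$ messages of each group.

For Theorem~\ref{thm:pub}, use the better of Lemma~\ref{lem:pub} and Theorem~\ref{thm:col}. When $m=1$ we have $1/\rho\le\Ncol$, so only Lemma~\ref{lem:pub} is needed.
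\end{proof}

\section{Lower Bounds via Projected Perturbations}\label{sec:lb}

Now $k\ge2$ and $m\ge1$ are arbitrary, and $\alpha\le1/4$. We set $a=3\alpha\le3/4$, so that $\beta=18\rho$.

\subsection{What a bounded statistic can see}
Write $L_z=1+\Lambda_z+R_z$, where $\Lambda_z(x)=a\sum_b\tilde z(x_b)$. Since $\tilde z$ has mean zero, products over different sets of sample positions are orthogonal. Hence $\|\Lambda_z\|_{L^2}^2=\beta\|z\|_2^2$ and
\[
\ipu{R_z}{R_{z'}}=\varphi(\ip z{z'}),\qquad\text{where }\varphi(y)=(1+\beta y/m)^m-1-\beta y .
\]
In particular, for each $f\colon[k]^m\to\R$ there is $\mathbf v_f\in\R^\ell$ with
\begin{equation}\label{eq:linear}
\ipu f{\Lambda_z}=\ip{\mathbf v_f}z\ \text{ for all }z,\qquad\|\mathbf v_f\|_2^2\le\beta\|f\|_{L^2}^2 .
\end{equation}
The next lemma controls all the nonlinear terms at once.

\begin{lemma}\label{lem:rem}
Let $\beta,J,\xi$ be as in Lemma~\ref{lem:pan}. Let $\Pi$ be an orthogonal projection on $\R^J$, and let $z=\xi-\Pi\xi$. For every $f\colon[k]^m\to[-1,1]$,
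\[
\E\ipu f{R_z}^2\le4\beta^2(\mu+\tr\Pi).
\]
\end{lemma}
\begin{proof}
Let $P_1$ be the orthogonal projection of $L^2(\U)$ onto the orthogonal complement of $\{\tilde y:y\in\operatorname{range}\Pi\}$, and let $P=P_1^{\otimes m}$. Then $P_11=1$ and $P_1\tilde\xi=\tilde z$, so $R_z=PR_\xi$. Since $\E R_\xi=\bar R$,
\[
\E\ipu f{R_z}^2=\operatorname{Var}\ipu{Pf}{R_\xi}+\ipu f{P\bar R}^2 .
\]
Below, $\xi'$ is an independent copy of $\xi$. The coordinatewise product $\eta=\xi\circ\xi'$ is uniform and independent of $\xi$, and $\ip\xi{\xi'}=\sum_j\eta_j$.

\emph{The variance.} Let $\hat R_S=\E[\xi_SR_\xi]$ for $S\subseteq J$. Substituting $\xi'=\xi\circ\eta$ gives
\[
\ipu{\hat R_S}{\hat R_{S'}}=\E[\xi_S\xi'_{S'}\varphi(\ip\xi{\xi'})]=\mathbf 1\{S=S'\}\,\lambda_S,\qquad\lambda_S=\E[\xi_S\varphi(\sigma)].
\]
By Lemma~\ref{lem:pan}(a), $\lambda_S\le\E[\xi_S(e^{\beta\sigma}-1-\beta\sigma)]$. This is at most $2\beta^2$ if $|S|\ge2$, and at most $k\beta^3$ if $|S|=1$. Since $k\beta\le2m\wedge\sqrt k\le2\mu$, we get $\lambda_S\le2\mu\beta^2$ for all $S\ne\emptyset$. By Parseval's identity and Bessel's inequality,
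\[
\operatorname{Var}\ipu{Pf}{R_\xi}=\sum_{S\neq\emptyset}\ipu{Pf}{\hat R_S}^2\le2\mu\beta^2\|Pf\|_{L^2}^2\le2\mu\beta^2 .
\]

\emph{The mean.} We have $|\ipu f{P\bar R}|\le\|\bar R\|_{L^1}+\|(I-P)\bar R\|_{L^2}$, and $\|\bar R\|_{L^1}^2\le\mu\beta^2$. Let $P^{(b)}$ denote $P_1$ acting on position $b$. These projections commute and have product $P$, so $I-P\preceq\sum_b(I-P^{(b)})$. As $(I-P)1=0$,
\[
\|(I-P)\bar R\|_{L^2}^2\le\sum_{b=1}^m\E\ipu{L_\xi}{(I-P^{(b)})L_{\xi'}}
=\beta\,\E\Big[\ip\xi{\Pi\xi'}\big(1+\beta\ip\xi{\xi'}/m\big)^{m-1}\Big].
\]
Given $\eta$, the mean of $\ip\xi{\Pi\xi'}$ is $\sum_j\Pi_{jj}\eta_j$. By Lemma~\ref{lem:pan}(a), the right side is therefore at most
\[
\beta\sum_j\Pi_{jj}\,\E[\xi_je^{\beta\sigma}]\le2\beta^2\tr\Pi .
\]
Thus $\ipu f{P\bar R}^2\le2\mu\beta^2+4\beta^2\tr\Pi$. Adding the variance proves the lemma.
\end{proof}

\subsection{Interactive protocols}

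\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pub}]
Given the batches $x^1,\dots,x^n$, the probability of a transcript $\pi$ factors as $\prod_iW_i(\pi\mid x^i)$. Here $W_i$ collects the probabilities of the messages of user $i$, and the public coins are absorbed into $W_1$. Let $Q_0$ be the law of the transcript under $\U$. For $\pi$ in its support, put
\begin{equation}\label{eq:f}
f_{i,\pi}(x)=\frac{W_i(\pi\mid x)}{\E_{x'\sim\U^{\otimes m}}W_i(\pi\mid x')}-1 .
\end{equation}
This function has mean zero. By privacy it takes values in $[e^{-\eps}-1,e^\eps-1]\subseteq[-2\eps,2\eps]$.

Take $J=[\ell]$. Each $\p_\xi$ is $\alpha$-far, because $\ell\ge k/3$. Its transcript law $Q_\xi$ satisfies
\[
\frac{Q_\xi(\pi)}{Q_0(\pi)}=\prod_i\big(1+g_{i,\pi}(\xi)\big),\qquad g_{i,\pi}(\xi)=\ipu{f_{i,\pi}}{L_\xi}.
\]
The measure $(1+g_{i,\pi}(\xi))Q_0(\pi)$ is the law of the transcript when user $i$ alone samples from $\p_\xi$. Hence $\E_{\pi\sim Q_0}g_{i,\pi}(\xi)=0$. A tester has $\mathrm{KL}(Q_0\|Q_\xi)\ge2/9$ for every $\xi$, by Pinsker's inequality. Since $-\ln(1+g)\le-g+g^2$ for $g\ge e^{-1}-1$,
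\[
\frac29\le\E_\xi\,\mathrm{KL}(Q_0\|Q_\xi)\le\sum_{i=1}^n\E_{\pi\sim Q_0}\E_\xi\,g_{i,\pi}(\xi)^2 .
\]
The bound $|g_{i,\pi}|\le2\eps$ already gives $n\gtrsim1/\eps^2$.

If $k\beta^2>1$, then $2m>\sqrt k$, so $\mu\beta^2>1/4$ and $\Ncol=O(1)$, and we are done. Otherwise \eqref{eq:linear} and Lemma~\ref{lem:rem} with $\Pi=0$ give $\E_\xi g_{i,\pi}(\xi)^2\le8\eps^2(\beta+4\mu\beta^2)$. Therefore $n\eps^2\gtrsim\min\{1/\rho,\Ncol\}$.
\end{proof}

\subsection{Private-coin protocols}

\begin{theorem}\label{thm:lb}
Consider a private-coin tester with $n$ users. Let $t=d_*$, or $t=d_*\wedge2^B$ if the tester is symmetric with $B$-bit messages. Then
\[
n\eps^2\gtrsim\min\Big\{\frac{d_*}{\rho\sqrt t},\ \Ncol\Big\}.
\]
\end{theorem}
\begin{proof}
If $k<20$ or $k\beta^2>1$, the claim follows from the interactive bound, so assume neither holds. Let $c_0$ be a small constant, and let $c_1$ be small in terms of $c_0$. Put $N=4n\eps^2$ and $d=c_0d_*$. Suppose for a contradiction that
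\begin{equation}\label{eq:assume}
N\le c_1\min\{d_*/(\rho\sqrt t),\Ncol\}.
\end{equation}

\emph{Linearizing the protocol.} Let $Q_i$ be the law of the message $y$ of user $i$ under $\U$, and define $f_{i,y}$ as in~\eqref{eq:f}. In the Hilbert space $\bigoplus_iL^2(Q_i)$, set
\[
G(z)=\big(\ipu{f_{i,y}}{L_z}\big)_{i,y}=Az+\mathcal R(z),
\]
where $Az=(\ip{\mathbf v_{f_{i,y}}}z)_{i,y}$ and $\mathcal R(z)=(\ipu{f_{i,y}}{R_z})_{i,y}$. When $\p_z$ is a distribution, the message of user $i$ has density $1+G_i(z)$ with respect to $Q_i$. Let
\[
M=A^*A=\sum_i\E_{y\sim Q_i}\big[\mathbf v_{f_{i,y}}\mathbf v_{f_{i,y}}^\top\big].
\]
By~\eqref{eq:linear}, $\tr M\le N\beta$. In the symmetric case $M$ has rank at most $2^B$.

\emph{Choosing the perturbation.} Let $J$ index the $\lceil0.9\ell\rceil$ smallest diagonal entries of $M$. Since $k\ge20$, we have $|J|\ge0.4k$. For $j\in J$, at least $\ell/10\ge k/25$ diagonal entries are as large as $M_{jj}$, so $M_{jj}\le25N\beta/k$.

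From now on restrict $A$ and $M$ to $\R^J$. Let $\Pi$ project onto the eigenvectors of $M$ with eigenvalue above $N\beta/d$, and let $\Sigma=I-\Pi$. Then $\Pi\preceq\frac d{N\beta}M$, and so
\[
\tr\Pi\le d\wedge\operatorname{rank}M\le t,\qquad\Pi_{jj}\le25d/k .
\]
The matrix $M'=\Sigma M\Sigma$ has eigenvalues at most $N\beta/d$, trace at most $N\beta$, and rank at most that of $M$. Hence, by~\eqref{eq:assume},
\[
\theta:=\|M'\|_F\le N\beta\sqrt t/d\le18c_1/c_0\le1/10 .
\]
Let $z=\Sigma\xi$ with $\xi$ uniform on $\{\pm1\}^J$. Let $\mathcal E$ be the event that the following three conditions hold.
\begin{enumerate}
\item $a\|\Pi\xi\|_\infty\le1/4$. This makes $\p_z$ a distribution. Each $a(\Pi\xi)_j$ is a Rademacher sum of variance
$a^2\Pi_{jj}\le225c_0\alpha^2\rho^{-2/3}/k\le225c_0k^{-1/3}$.
By Hoeffding's inequality, the condition fails with probability at most $2k\exp(-k^{1/3}/(7200c_0))$.
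\item $\|\Pi\xi\|_2^2\le|J|/6$. Then $\|z\|_1\ge\ip z\xi\ge5|J|/6\ge k/3$, so $\p_z$ is $\alpha$-far. By Markov's inequality, this fails with probability at most $6d/|J|\le15c_0$.
\item $\|\mathcal R(z)\|\le1/10$. Lemma~\ref{lem:rem} gives $\E\|\mathcal R(z)\|^2\le4N\beta^2(\mu+t)$. By~\eqref{eq:assume}, $N\rho^2\mu\le c_1$ and $N\rho^2t\le c_1\rho d_*^{3/2}\le c_1$. So this fails with probability $O(c_1)$.
\end{enumerate}
For small enough $c_0$ and $c_1$, we get $\Pr[\mathcal E]\ge0.9$.

\emph{The second moment.} Let $\bar Q$ be the law of all messages when $z$ is drawn conditioned on $\mathcal E$, and let $Q_0=\bigotimes_iQ_i$. Primes denote an independent copy. Then
\[
1+\chi^2(\bar Q\|Q_0)=\E\Big[\prod_i\big(1+\ip{G_i(z)}{G_i(z')}\big)\,\Big|\,\mathcal E,\mathcal E'\Big]
\le\frac{\E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}e^{\ip{G(z)}{G(z')}}\big]}{0.81},
\]
since each factor in the product is nonnegative. On $\mathcal E\cap\mathcal E'$,
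\[
\ip{G(z)}{G(z')}\le\xi^\top M'\xi'+\ip{A\Sigma\xi}{\mathcal R(z')}+\ip{A\Sigma\xi'}{\mathcal R(z)}+0.01 .
\]
We use $\E e^{\ip\xi y}\le e^{\|y\|_2^2/2}$ repeatedly. With $g$ a standard Gaussian vector and $\nu_j$ the eigenvalues of $M'$,
\[
\E e^{3\xi^\top M'\xi'}\le\E e^{\frac92\|M'\xi'\|_2^2}=\E e^{3g^\top M'\xi'}\le\E e^{\frac92\|M'g\|_2^2}=\prod_j(1-9\nu_j^2)^{-1/2}\le e^{9\theta^2}.
\]
Since $\|A\Sigma\|_{\mathrm{op}}^2\le\theta$, conditioning on $\xi'$ gives
\[
\E\big[\mathbf 1_{\mathcal E'}e^{3\ip{A\Sigma\xi}{\mathcal R(z')}}\big]\le e^{9\theta/200},
\]
and the other cross term is symmetric. H\"older's inequality with three equal exponents now yields
\[
1+\chi^2(\bar Q\|Q_0)\le\frac{\exp(0.01+3\theta^2+0.03\,\theta)}{0.81}<1.3 .
\]
So $\bar Q$ and $Q_0$ are at total variation distance at most $\frac12\sqrt{0.3}<\frac13$. But $\bar Q$ is a mixture over $\alpha$-far distributions, so the protocol is not a tester.
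\end{proof}

Taking $t=d_*$, together with the bound $n\gtrsim1/\eps^2$ above, completes the proof of Theorem~\ref{thm:priv}. The symmetric case gives Proposition~\ref{prop:bits}.

It remains to check the remark after that proposition. Suppose $\sqrt{d_*}/\rho\le\Ncol$ and $d_*<k$. Then $d_*^2\le d_*^3/\mu$, so $\mu\le d_*<k$, and hence $m^2\le d_*$. Thus $d_*^{3/2}=k/(m\alpha^2)\ge k/\sqrt{d_*}$, that is, $d_*\ge\sqrt k$.

\section{Conclusion}
In the high-privacy regime, the number of users for user-level LDP uniformity testing is now known up to constants for every $m$, with private coins, public coins or interaction. Symmetry costs only a constant factor in users. Interaction gives nothing beyond public coins, and public coins stop helping once $\Ncol\le1/\rho$.

\paragraph{Future work.}
We do not determine the rates for $\eps\gg1$, and our lower bounds are proved only for $\alpha\le1/4$. We also do not know the exact trade-off between users and message length for symmetric protocols. The case of unequal batch sizes, raised in~\cite{CGS} and studied for Gaussian means in~\cite{CN}, is not treated here.

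\appendix
\section{Deferred Proofs}\label{app}

\subsection{The linear test}
\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $r=2l+1$ be the largest odd integer at most $m$. A user in group $j$ rounds $f_j(x_1),\dots,f_j(x_r)$ independently to signs with those means, and sends the majority by randomized response.

The majority of $r$ independent signs of mean $y$ has mean $\psi(y)$, where $\psi$ is odd and
\[
\psi'(y)=r\binom{2l}l4^{-l}(1-y^2)^l .
\]
This is nonnegative on $[-1,1]$, and is $\Omega(\sqrt r)$ for $|y|\le1/\sqrt r$. Hence $\psi(y)^2\gtrsim1\wedge my^2$. The messages of group $j$ have mean $\nu_j=\tanh(\eps/2)\,\psi(\ip{f_j}\p)$. So $\nu=0$ under $\U$, while $\|\nu\|_2^2\ge c\eps^2\gamma^2$ for every $\p$ to be detected, with $c>0$ absolute.

Give each group $2N$ users, and let $Y_j,Y_j'$ be the average messages of its two halves. The statistic $\sum_jY_jY_j'$ has mean $\|\nu\|_2^2$ and variance at most $D/N^2+2\|\nu\|_2^2/N$. By Chebyshev's inequality, thresholding it at $c\eps^2\gamma^2/2$ succeeds once $N\ge C\sqrt D/(\eps\gamma)^2$.
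\end{proof}

\subsection{Collision counts}
\begin{proof}[Proof of Lemma~\ref{lem:colfacts}]
(a) Let $X_{bb'}=\mathbf 1\{x_b=x_{b'}\}-1/k$, so that $|X_{bb'}|\le1$ and $\E_\U|X_{bb'}|\le2/k$. Expand $V^4$ as a sum over multigraphs with four edges on $[m]$. A term has mean zero if some edge of multiplicity one is a bridge: shifting all samples on one side of it by a common uniform element of $\mathbb Z_k$ averages that factor to zero and fixes the others.

The remaining shapes are a quadruple edge, two double edges, a triangle with one doubled edge, and a four-cycle. Variables along a forest are independent, so we may bound each term using a spanning forest. The four shapes contribute $O(m^2/k)$, $O(m^4/k^2)$, $O(m^3/k^2)$ and $O(m^4/k^3)$, for a total of $O(v+v^2)$.

(b) We follow~\cite{DGPP}. Let $F(j)$ be the sum of the $j$ largest entries of $\delta$. It is concave, vanishes at $0$ and $k$, and has maximum at least $\alpha$. So $F(j)\ge a\,(j\wedge(k-j))/k$, which is the corresponding sum for $\p_\xi$. Thus $\p$ majorizes $\p_\xi$. Up to a permutation, $\p_\xi$ is then obtained from $\p$ by finitely many steps, each moving two probabilities towards each other while keeping their sum.

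It suffices to show that such a step, say on $p_1$ and $p_2$, does not increase $\E\phi(V)$. Condition on the counts of all other elements, whose law the step does not change. The counts $N_1,N_2$ of the two elements then have a fixed sum, and $V$ is increasing in $|N_1-N_2|$. The conditional probability that $|N_1-N_2|=j$ is proportional to $b_j\cosh(j\tau)$, where $\tau=\frac12|\ln(p_1/p_2)|$ and $b_j$ does not depend on $\tau$. The case $p_1p_2=0$ follows by continuity. For $\tau'>\tau$, the ratio $\cosh(j\tau')/\cosh(j\tau)$ increases with $j$, so $|N_1-N_2|$ is stochastically increasing in $\tau$. The step decreases $\tau$, which proves the claim.
\end{proof}

\end{document}
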